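\documentclass[journal,a4paper,onecolumn,final]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\BA}{\bm{A}}
\newcommand{\BB}{\bm{B}}
\newcommand{\BC}{\bm{C}}
\newcommand{\BD}{\bm{D}}
\newcommand{\BF}{\bm{F}}
\newcommand{\BH}{\bm{H}}
\newcommand{\BN}{\bm{N}}
\newcommand{\BP}{\bm{P}}
\newcommand{\BQ}{\bm{Q}}
\newcommand{\BR}{\bm{R}}
\newcommand{\BS}{\bm{S}}
\newcommand{\BT}{\bm{T}}
\newcommand{\BW}{\bm{W}}
\newcommand{\BY}{\bm{Y}}
\newcommand{\BSigma}{\bm{\Sigma}}
\newcommand{\BPi}{\bm{\Pi}}
\newcommand{\Bs}{\bm{s}}
\newcommand{\Bu}{\bm{u}}
\newcommand{\Blambda}{\bm{\lambda}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Null}{\mathbf{0}}
\newcommand{\muP}{\mu_{\mathcal{P}}}
\newcommand{\muQ}{\mu_{\mathcal{Q}}}
\newcommand{\norm}[1]{\bigl\lVert #1 \bigr\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
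\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A Short Proof of Eigenmode Alignment\\for Pilot Sequence and Linear Precoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Common performance measures of a pilot-assisted multiple-input multiple-output (MIMO) link with transmit-side correlation are functions of the eigenvalues of an effective signal-to-noise ratio (SNR) matrix. Pastore, Joham and Fonollosa \cite{PaJoFo12} showed that, for every monotonic utility of this kind, pilots and precoder may be aligned with the strongest eigenmodes of the channel without loss of optimality. We give a short, self-contained proof in two steps. First, one change of variables, followed by the Cauchy--Schwarz inequality and a classical trace inequality, shows that the eigenvalues produced by any pilot-precoder pair satisfy a single scalar condition. Second, every vector of eigenvalues that satisfies this condition is produced by an explicit aligned pair. The case of equality shows that alignment is also necessary for Pareto optimality.
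\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} transmitter that knows only the statistics of a fading channel has two sets of directions to choose: those in which it sends pilots, and those in which it sends data. The two choices interact, because any part of the channel that the pilots leave unresolved turns data power into noise. The usual way to quantify this effect is the mutual information bound of M\'edard \cite{Me00}. Hassibi and Hochwald \cite{HaHo03} applied it to training-based MIMO links with uncorrelated fading, where it is governed by a scalar {\em effective SNR}.

With transmit-side correlation, the natural candidates for both sets of directions are the dominant eigenvectors of the channel covariance. Mehta, Digham, Molisch and Zhang \cite{MeDiMoZh04} reported such a matching of eigenspaces, with equal pilot and data ranks, for a capacity lower bound. In \cite{SoUl10}, the pilots are chosen to minimize the estimation error. In the more recent framework of \cite{XiYu22}, the pilot eigenbasis is obtained from stand-alone training criteria and then carried over to the joint design. The general statement is due to Pastore, Joham and Fonollosa \cite[Theorem~VIII.1]{PaJoFo12} (see also \cite{PaJoFo11}): alignment is jointly optimal for {\em every} monotonic function of the eigenvalues of the effective SNR matrix.

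The proof in \cite{PaJoFo12} has several stages.\footnote{Statement numbers and comparisons refer to the arXiv version of October 2012.} For fixed pilots, the feasible eigenvalues are shown to form a simplex. The optimization of this simplex is relaxed by letting the eigenvalues and eigenvectors of a transformed pilot matrix vary independently. An induction based on the Courant--Fischer theorem constructs Pareto optimal points of the relaxed problem, and further arguments show that these points are feasible and exhaust the Pareto border. Two separate rank theorems complete the proof.

The present article needs none of these stages. We bound the eigenvalues of an arbitrary pilot-precoder pair directly, and then meet the bound with an aligned pair. Both steps are a few lines long, and no result of \cite{PaJoFo12} is assumed.

Two ingredients are borrowed. One is the device of absorbing the power constraint into the effective noise, which appears in \cite{PaJoFo12} and is common in robust transceiver design (e.g., \cite{XiMaZh13}). The other is the pilot loading of Lemma~\ref{lem:attain}. It was derived in \cite[Section~VIII-E]{PaJoFo12} for pairs already known to be aligned, and our bound, restricted to such pairs, is implicit there. Our contribution is a direct proof of the bound for all pairs, which makes the alignment theorem an immediate consequence.

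Sections~\ref{sec:notation} to \ref{sec:problem} fix the notation, the model and the problem; Section~\ref{sec:feasible} states the bound and the construction that attains it; Section~\ref{sec:joint} deduces the alignment theorem and adds its converse. The Appendix contains the remaining proofs.

\section{Notation} \label{sec:notation}

We write $\BA^\dagger$ for the conjugate transpose and $\norm{\BA} = \sqrt{\tr(\BA^\dagger\BA)}$ for the Frobenius norm. The relations $\BA \succeq \Null$ and $\BA \succ \Null$ mean that $\BA$ is Hermitian positive semidefinite and positive definite, respectively, and $\BA^{\frac12}$ is the positive semidefinite square root. For a matrix with real spectrum, $\Blambda(\BA)$ lists the eigenvalues in non-increasing order. Recall that $\Blambda(\BA\BB) = \Blambda(\BB\BA)$ for square matrices.

The Pareto border $\partial^+\mathcal{X}$ of a set $\mathcal{X} \subset \mathbb{R}^n$ consists of the points of $\mathcal{X}$ that no other point of $\mathcal{X}$ matches or exceeds in every entry.

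We will use the following classical inequality of von Neumann type \cite{Ru70}, \cite[Ch.~9]{MaOlAr11}. If $\BA \succeq \Null$ has eigenvalues $a_1 \geq \dots \geq a_n$ and the Hermitian matrix $\BB$ has eigenvalues $b_1 \leq \dots \leq b_n$, then
\begin{align} \label{trace_inequality}
	\tr(\BA\BB) \geq \sum_{i=1}^n a_i b_i.
\end{align}
Its short proof is recalled in Appendix~\ref{app:trace}.

\section{System Model} \label{sec:model}

The model is that of \cite{PaJoFo12}. A transmitter with $n$ antennas faces a block-fading channel $\BH = \BW\BR^{\frac12}$, where $\BW$ has independent standard complex Gaussian entries, and the receiver noise is white with unit variance. The channel covariance is
\begin{align}
	\BR = \sum_{i=1}^n r_i \Bu_i\Bu_i^\dagger, \qquad r_1 \geq \dots \geq r_n > 0,
\end{align}
with orthonormal eigenvectors $\Bu_i$. Each block of $T$ channel uses carries a pilot matrix $\BT$ with $T_\tau$ columns, followed by data sent through a precoder $\BF$. Only the {\em pilot Gram} $\BP = \BT\BT^\dagger$ and the {\em transmit covariance} $\BQ = \BF\BF^\dagger$ will matter.

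The minimum mean-square error channel estimate has error covariance $\tilde{\BR}$ and covariance $\hat{\BR} \succeq \Null$ given by
\begin{align} \label{covariances}
	\tilde{\BR} &= (\BR^{-1} + \BP)^{-1}, &
	\hat{\BR} &= \BR - \tilde{\BR} = \tilde{\BR}\BP\BR.
\end{align}
The effective SNR matrix and the effective noise variance are
\begin{align} \label{S}
	\BS &= \frac{\hat{\BR}^{\frac12}\BQ\hat{\BR}^{\frac12}}{\sigma^2}, &
	\sigma^2 &= 1 + \tr(\BQ\tilde{\BR}).
\end{align}
The vector $\Bs = \Bs(\BP,\BQ) = \Blambda(\BS)$ is called the {\em profile} of the pair $(\BP,\BQ)$. It is a continuous function of the pair.

\section{Problem Statement} \label{sec:problem}

Pilot energy and transmit power are limited by budgets $\muP$ and $\muQ$:
\begin{align}
	\mathcal{P} &= \{ \BP \succeq \Null \colon \tr(\BP) \leq \muP \}, &
	\mathcal{Q} &= \{ \BQ \succeq \Null \colon \tr(\BQ) \leq \muQ \}.
\end{align}
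We assume $\muP, \muQ > 0$, since otherwise the only profile is $\Null$ and the pair $(\Null,\Null)$ attains it. Let $\Bs(\mathcal{P},\mathcal{Q})$ be the set of profiles of pairs in $\mathcal{P} \times \mathcal{Q}$, and let $\mathcal{F}$ be the class of utilities $f \colon \mathbb{R}_+^n \to \mathbb{R}$ that are symmetric and non-decreasing in each entry. The mutual information bound mentioned above is one such utility. For $f \in \mathcal{F}$, the joint design problem is
\begin{align} \label{problem}
	\max_{\Bs \in \partial^+\Bs(\mathcal{P},\mathcal{Q})} f(\Bs).
\end{align}
The aim is to show that pairs of the following form suffice to solve it.

\begin{definition} \label{def:aligned}
A pair $(\BP,\BQ)$ is {\em aligned of order} $k \in \{0,\dots,n\}$ if
\begin{align} \label{aligned}
	\BP &= \sum_{i=1}^k p_i \Bu_i\Bu_i^\dagger, &
	\BQ &= \sum_{i=1}^k q_i \Bu_i\Bu_i^\dagger
\end{align}
with all $p_i, q_i > 0$.
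\end{definition}

In such a pair, both matrices have rank $k$, and both have the $k$ strongest eigenvectors of $\BR$ as their reduced eigenbasis. The matrices $\tilde{\BR}$ and $\hat{\BR}$ then have the eigenvectors $\Bu_i$ too, with eigenvalues
\begin{align} \label{scalar_covariances}
	\tilde{r}_i &= \frac{r_i}{1 + r_i p_i}, &
	\hat{r}_i &= \frac{r_i^2 p_i}{1 + r_i p_i},
\end{align}
where $p_i = 0$ for $i > k$.

\section{The Set of Feasible Profiles} \label{sec:feasible}

\subsection{A bound for arbitrary pairs}

Define
\begin{align} \label{phi}
	\phi(\Bs) &= \frac{1}{\muQ} \sum_{i=1}^n \frac{s_i}{r_i} + \frac{1}{\muP} \Biggl( \sum_{i=1}^n d_i \sqrt{s_i} \Biggr)^{2}, &
	d_i &= \sqrt{\frac{1}{\muQ r_i^2} + \frac{1}{r_i}}.
\end{align}
Both $1/r_i$ and $d_i$ are strictly decreasing functions of $r_i$, and hence non-decreasing in the index $i$.

\begin{lemma} \label{lem:bound}
The profile $\Bs$ of every pair $(\BP,\BQ) \in \mathcal{P} \times \mathcal{Q}$ satisfies $\phi(\Bs) \leq 1$.
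\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:bound}.
\end{IEEEproof}

The idea is to whiten with $\muQ^{-1}\Id + \BR$, whereas \cite{PaJoFo12} works with $\muQ^{-1}\Id + \tilde{\BR}$. The former matrix is independent of the pilots and commutes with $\BR$. After whitening, the pilots appear explicitly in only one term of the power constraint, from which the Cauchy--Schwarz inequality removes them.

\subsection{Attaining the bound with aligned pairs}

\begin{lemma} \label{lem:attain}
Let $s_1 \geq \dots \geq s_k > 0$, let $s_i = 0$ for $i > k$, and suppose that $\phi(\Bs) \leq 1$. Then $\Bs$ is the profile of a pair in $\mathcal{P} \times \mathcal{Q}$ that is aligned of order $k$. For $k \geq 1$, one such pair is given by
\begin{align} \label{loading}
	p_i &= \muP \frac{d_i\sqrt{s_i}}{\sum_{j} d_j\sqrt{s_j}}, &
	q_i &= \frac{s_i}{(1-\beta)\hat{r}_i}, &
	\beta &= \sum_{j=1}^k \frac{s_j\tilde{r}_j}{\hat{r}_j}.
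\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:attain}.
\end{IEEEproof}

Together, the two lemmas describe the feasible set in closed form:
\begin{align} \label{region}
	\Bs(\mathcal{P},\mathcal{Q}) = \bigl\{ \Bs \in \mathbb{R}^n \colon s_1 \geq \dots \geq s_n \geq 0, \ \phi(\Bs) \leq 1 \bigr\}.
\end{align}

\section{Jointly Optimal Pilot-Precoder Pairs} \label{sec:joint}

\subsection{Sufficiency of alignment}

The first sentence of the next theorem is \cite[Theorem~VIII.1]{PaJoFo12}.

\begin{theorem} \label{thm:main}
For every $f \in \mathcal{F}$, restricting Problem~\eqref{problem} to aligned pairs entails no loss of optimality. More precisely, for every $(\BP,\BQ) \in \mathcal{P} \times \mathcal{Q}$, there is a pair in $\mathcal{P} \times \mathcal{Q}$ that has the same profile and is aligned of order $\rank(\BS)$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:bound}, the profile of $(\BP,\BQ)$ satisfies $\phi(\Bs) \leq 1$. By Lemma~\ref{lem:attain}, an aligned pair of order $\rank(\BS)$ attains this profile, and thus the same utility.
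\end{IEEEproof}

In particular, an optimal profile with $r^\star$ non-zero entries is attained by a pair $(\BP^\star,\BQ^\star)$ with $\rank(\BP^\star) = \rank(\BQ^\star) = r^\star$ and common eigenvectors $\Bu_1,\dots,\Bu_{r^\star}$.

The theorem also covers a shared energy budget $\tr(\BP) + (T-T_\tau)\tr(\BQ) \leq T\mu$. Applying it with $\muP = \tr(\BP)$ and $\muQ = \tr(\BQ)$ gives an aligned pair in which neither trace has increased. The training phase need not be lengthened either, because $\rank(\BS) \leq \rank(\hat{\BR}) = \rank(\BP)$ by \eqref{covariances}.

\subsection{Necessity of alignment}

The proof of Theorem~\ref{thm:main} is complete at this point. Examining the case of equality in Lemma~\ref{lem:bound} shows in addition that Problem~\eqref{problem} has no solutions other than aligned ones.

\begin{theorem} \label{thm:converse}
Let the profile $\Bs$ of $(\BP,\BQ) \in \mathcal{P} \times \mathcal{Q}$ lie on $\partial^+\Bs(\mathcal{P},\mathcal{Q})$ and have $k$ non-zero entries. Then, for a suitable choice of the $\Bu_i$ within the eigenspaces of $\BR$, the pair $(\BP,\BQ)$ is aligned of order $k$ and has the loading \eqref{loading}. In particular, $\rank(\BP) = \rank(\BQ) = k$.
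\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

Hence the pilot rank equals the number of data streams at {\em every} solution of \eqref{problem}. This recovers the rank equality of \cite[Section~VIII-B]{PaJoFo12}.

\appendix

\subsection{Proof of Lemma~\ref{lem:bound}} \label{app:bound}

Since $\phi(\Bs(\BP,\BQ))$ is continuous in $\BP$ and the positive definite matrices are dense in $\mathcal{P}$, we may assume $\BP \succ \Null$. Set
\begin{align} \label{change_of_variables}
	\BC &= (\muQ^{-1}\Id + \BR)^{\frac12}, &
	\BD &= \BC\BR^{-1}, &
	\BN &= \BC^{-1}\hat{\BR}\BC^{-1}, &
	\BSigma &= \frac{\BN^{\frac12}\BC\BQ\BC\BN^{\frac12}}{\sigma^2}.
\end{align}
Then $\BD = \sum_i d_i \Bu_i\Bu_i^\dagger$, and $\BSigma \succeq \Null$ has eigenvalues $\Blambda(\hat{\BR}\BQ)/\sigma^2 = \Bs$. Inverting $\hat{\BR} = \tilde{\BR}\BP\BR$ gives $\hat{\BR}^{-1} = \BR^{-1} + \BR^{-1}\BP^{-1}\BR^{-1}$, and therefore
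\begin{align} \label{N_inverse}
	\BN^{-1} = \Id + \muQ^{-1}\BR^{-1} + \BD\BP^{-1}\BD.
\end{align}
On the other hand, $\tr(\BQ) \leq \muQ$ and $\BR = \tilde{\BR} + \hat{\BR}$ imply
\begin{align} \label{power}
	\tr(\BSigma\BN^{-1})
	= \frac{\tr(\BQ\BC^2)}{\sigma^2}
	\leq \frac{1 + \tr(\BQ\tilde{\BR}) + \tr(\BQ\hat{\BR})}{\sigma^2}
	= 1 + \tr(\BSigma).
\end{align}
Inserting \eqref{N_inverse} into \eqref{power} and cancelling $\tr(\BSigma)$, we obtain
\begin{align}
	1 &\geq \frac{\tr(\BSigma\BR^{-1})}{\muQ} + \norm{\BP^{-\frac12}\BD\BSigma^{\frac12}}^2 \label{key} \\
	&\geq \frac{\tr(\BSigma\BR^{-1})}{\muQ} + \frac{\bigl(\tr(\BD\BSigma^{\frac12})\bigr)^2}{\muP} \label{after_cs} \\
	&\geq \phi(\Bs). \label{after_trace}
\end{align}
Step \eqref{after_cs} is the Cauchy--Schwarz inequality for the product $\BP^{\frac12} \cdot \BP^{-\frac12}\BD\BSigma^{\frac12}$, with $\norm{\BP^{\frac12}}^2 = \tr(\BP) \leq \muP$. Step \eqref{after_trace} is \eqref{trace_inequality}, applied to $(\BSigma,\BR^{-1})$ and to $(\BSigma^{\frac12},\BD)$. \hfill$\blacksquare$

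\subsection{Proof of Lemma~\ref{lem:attain}} \label{app:attain}

For $k = 0$, take $\BP = \BQ = \Null$. For $k \geq 1$, the $p_i$ in \eqref{loading} are positive and sum to $\muP$. By \eqref{scalar_covariances} and the choice of the $p_i$,
\begin{align} \label{scalar_identity}
	\sum_{i=1}^k \frac{s_i}{\hat{r}_i} \bigl( \muQ^{-1} + \tilde{r}_i \bigr)
	= \sum_{i=1}^k s_i \left( \frac{1}{\muQ r_i} + \frac{d_i^2}{p_i} \right)
	= \phi(\Bs).
\end{align}
Thus $\phi(\Bs) \leq 1$ reads as
\begin{align}
	0 < \frac{1}{\muQ} \sum_{i=1}^k \frac{s_i}{\hat{r}_i} \leq 1 - \beta,
\end{align}
which says that the $q_i$ are positive and sum to at most $\muQ$. Finally, $\sigma^2 = 1 + \sum_i q_i\tilde{r}_i = 1/(1-\beta)$. The eigenvalues of $\BS$ are therefore $\hat{r}_i q_i/\sigma^2 = s_i$ for $i \leq k$, and zero for $i > k$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:converse}} \label{app:converse}

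We have $\phi(\Bs) = 1$, for otherwise \eqref{region} would allow $s_1$ to be increased. In particular, $k \geq 1$.

\indent {\itshape 1) The pilots.}
The matrices in \eqref{change_of_variables} are defined and continuous on all of $\mathcal{P} \times \mathcal{Q}$, with $\Blambda(\BSigma) = \Bs$. Put $\BY = \BD\BSigma^{\frac12}$ and $c = \tr(\BY)/\muP$. For any positive definite $\BP \in \mathcal{P}$, the eigenvalues and the trace of $\BP$ are at most $\muP$, so
\begin{align}
	\frac{\norm{\BY - c\BP}^2}{\muP}
	\leq \norm{\BP^{-\frac12}(\BY - c\BP)}^2
	= \norm{\BP^{-\frac12}\BY}^2 - 2c\tr(\BY) + c^2\tr(\BP)
	\leq \norm{\BP^{-\frac12}\BY}^2 - \frac{(\tr\BY)^2}{\muP}.
\end{align}
Combining this with \eqref{key} gives
\begin{align} \label{with_remainder}
	\frac{\tr(\BSigma\BR^{-1})}{\muQ} + \frac{(\tr\BY)^2}{\muP} + \frac{\norm{\BY - c\BP}^2}{\muP} \leq 1,
\end{align}
which extends to singular $\BP$ by continuity. For the given pair, the first two terms already sum to at least $\phi(\Bs) = 1$ by \eqref{trace_inequality}. Consequently,
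\begin{align} \label{equalities}
	c\BP &= \BD\BSigma^{\frac12}, &
	\tr(\BSigma\BR^{-1}) &= \sum_i \frac{s_i}{r_i}, &
	c &= \frac{1}{\muP}\sum_i d_i\sqrt{s_i} > 0.
\end{align}
As $\BP$ is Hermitian, $\BD$ commutes with $\BSigma^{\frac12}$. Since $\BD$ and $\BR$ have the same eigenspaces, we can choose the $\Bu_i$ to be eigenvectors of $\BSigma$ as well, with the eigenvalues of $\BSigma$ non-increasing within each eigenspace of $\BR$. From now on, all matrices are written in this basis.

The whole diagonal of $\BSigma$ is then non-increasing. Otherwise there would be indices $i < j$ with $\Sigma_{ii} < \Sigma_{jj}$ and $r_i > r_j$. Exchanging these two entries would bring $\tr(\BSigma\BR^{-1})$ strictly below $\sum_i s_i/r_i$, contrary to \eqref{trace_inequality}. Hence $\BSigma = \diag(\Bs)$, and by \eqref{equalities}, $\BP$ is diagonal with the entries $p_i$ of \eqref{loading}.

\indent {\itshape 2) The precoder.}
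Now $\hat{\BR}$ is diagonal, so $\BN^{\frac12}\BC = \hat{\BR}^{\frac12}$ and $\BS = \BSigma = \diag(\Bs)$. By \eqref{S}, the leading $k \times k$ block of $\BQ$ is diagonal with entries $\sigma^2 s_i/\hat{r}_i$. Using $\tr(\BQ) \leq \muQ$ and \eqref{scalar_identity}, we get
\begin{align}
	\sigma^2 \geq \tr\bigl( \BQ(\muQ^{-1}\Id + \tilde{\BR}) \bigr)
	= \sigma^2\phi(\Bs) + \sum_{i>k} Q_{ii} \bigl( \muQ^{-1} + r_i \bigr).
\end{align}
Since $\phi(\Bs) = 1$, this forces $Q_{ii} = 0$ for $i > k$. As $\BQ \succeq \Null$, the corresponding rows and columns vanish. Finally, $\sigma^2 = 1 + \tr(\BQ\tilde{\BR}) = 1 + \sigma^2\beta$, so the non-zero entries of $\BQ$ are the $q_i$ of \eqref{loading}. \hfill$\blacksquare$

\subsection{Derivation of \eqref{trace_inequality}} \label{app:trace}

Fix an orthonormal eigenbasis of $\BA$, ordered like the $a_i$, and let $\BPi_m$ be the orthogonal projector onto its first $m$ vectors. With $a_{n+1} = 0$, we have $\BA = \sum_{m=1}^n (a_m - a_{m+1})\BPi_m$. In an eigenbasis of $\BB$, the diagonal entries of $\BPi_m$ lie in $[0,1]$ and sum to $m$, so $\tr(\BPi_m\BB) \geq b_1 + \dots + b_m$. Multiplying by $a_m - a_{m+1} \geq 0$ and summing over $m$ yields \eqref{trace_inequality}. \hfill$\blacksquare$

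\end{document}
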